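\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{remark}{Remark}

\newcommand{\poly}{\mathsf{poly}}
\newcommand{\polylog}{\mathsf{polylog}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\IPP}{\mathsf{IPP}}
\newcommand{\PVAL}{\mathsf{PVAL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\title{Distribution-Free Proofs of Proximity via Shifted Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution-free interactive proof of proximity ($\IPP$) convinces a sublinear verifier that its input is close to a language, where distance is measured under an unknown distribution that the verifier can only sample. Aaronson, Gur, Rajgopal and Rothblum (CCC 2024) showed that every language in logspace-uniform $\NC$ has such a proof with $\tau+O(1/\eps)$ queries and samples and $\tO(n/\tau+1/\eps)$ communication, for every $\tau\le\sqrt n$. Their argument relies on the uniform $\IPP$ of Rothblum and Rothblum.

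We give a short proof of this theorem that relies on no earlier $\IPP$. The only proof system it imports is the GKR protocol. The prover commits to the input by its power sums over a finite field, and the input is then repeatedly folded in half, with one half translated by a random shift. The verifier can update power sums under a shift on its own, and the analysis needs only Vandermonde matrices and Markov's inequality.
\end{abstract}

\section{Introduction}

A property tester \cite{RS96,GGR98} reads a few bits of a string $x\in\{0,1\}^n$ and distinguishes members of a language $L$ from strings that are $\eps$-far from $L$. In an \emph{interactive proof of proximity} \cite{EKR04,RVW13}, it may also talk to an untrusted prover. Rothblum, Vadhan and Wigderson \cite{RVW13} constructed such proofs for all of logspace-uniform $\NC$, and Rothblum and Rothblum \cite{RR20} reduced the product of the query and communication complexities to $\tO(n)$. Both works measure distance under the uniform distribution on positions.

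\subsection{Distribution-free Interactive Proofs of Proximity}

In the \emph{distribution-free} model, positions are weighted by an arbitrary distribution $\sD$, which the verifier sees only through labelled samples $(i,x_i)$. Aaronson, Gur, Rajgopal and Rothblum \cite{AGRR24} introduced $\IPP$s in this model, and their main theorem gives one for every language in logspace-uniform $\NC$.

Their proof goes through the problem $\PVAL$, which asks whether the low-degree extension of the input takes prescribed values at prescribed points. They run many copies of the GKR protocol \cite{GKR15} in parallel, and take a union bound over the strings that are close to $x$ under both $\sD$ and the uniform distribution. They then import two results from \cite{RR20}: a bound on the minimum distance of random $\PVAL$ instances, and the uniform $\IPP$ for $\PVAL$. The latter is the most involved part of the argument.

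\subsection{Our Results}

We prove the theorem directly from the GKR protocol.

\begin{theorem}[\textbf{Distribution-free $\IPP$ for $\NC$}]\label{thm:main}
Let $L$ be in logspace-uniform $\NC$, let $1\le\tau\le n$, and let $0<\eps\le1$. Then $L$ has a distribution-free $\IPP$ with proximity parameter $\eps$ that uses at most $\tau$ queries, $O(1/\eps)$ samples and $\tO(n/\tau+1/\eps)$ bits of communication.

The protocol has perfect completeness and $\polylog(n)$ rounds. The verifier runs in time $\tO(\tau+n/\tau+1/\eps)$ and the honest prover in time $\poly(n)$.
\end{theorem}

For $\tau\le\sqrt n$ we have $\tau\le n/\tau$, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{AGRR24}. We prove it for circuits of arbitrary size and depth (Theorem~\ref{thm:formal}). The same proof recovers the uniform $\IPP$ for $\NC$ of \cite{RR20} (Remark~\ref{rem:uniform}). Table~\ref{tbl:compare} compares the two arguments.

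\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \cite{AGRR24} with \cite{RR20} & This work\\
\hline
Runs of GKR & $\tO(n/\tau)$, in parallel & one per repetition\\
Unique nearby string & distance of random $\PVAL$ & Vandermonde matrix\\
Proximity test & the $\IPP$ for $\PVAL$ & Protocol~\ref{pcl:fold}, analysed in full\\
Permuting half of the input & a sub-protocol in each round & a linear map, no interaction\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{tbl:compare}
\end{table}

\subsection{Technical Overview}

Pad the input so that its positions are the elements of a field of characteristic $2$. Fix $m=\tO(n/\tau)$, and a radius $d$ that is smaller than $m$ by a poly-logarithmic factor.

\paragraph{Commit, then sample.} The prover first sends the power sums $\sum_\alpha x(\alpha)\alpha^i$ for $0\le i<m$. Whatever it sends, at most one string $y$ within Hamming distance $d$ of $x$ has these sums. Only then does the verifier draw its samples. If $x$ is far from $L$ under $\sD$, then either $y\notin L$, or $y$ probably contradicts a sample. One run of GKR turns this into a linear claim that $y$ violates. At that point no string near $x$ satisfies all of the prover's claims, and $\sD$ plays no further role.

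\paragraph{Shift, then fold.} It remains to reject linear claims that can be made true only by changing $d$ entries of $x$. The usual step asks the prover for claims about the two halves $x_0,x_1$, and continues with $x_0+cx_1$ for a random $c$. This halves the length and doubles the cost of a query. It may also halve the number of errors, since the errors in the two halves may occupy the same positions.

We therefore continue with $x_0(\alpha)+cx_1(\alpha+a)$, for a random shift $a$. Two small sets of errors barely overlap after a random shift, so almost all errors survive. Moreover, by the binomial theorem, the power sums of the shifted half are determined by those of the original half. When the length has dropped to $m$, the verifier checks $\polylog(n)$ entries, at a cost of about $n/m$ queries each.

\subsection{Related Work}

\paragraph{Folding.} Folding was introduced to $\IPP$s in \cite{RVW13}; see Goldreich \cite{Gol26} for an exposition. The closest protocol to ours is that of \cite{RR20}, and the idea of randomly permuting one half before folding is theirs. They use random affine maps, which move the evaluation points of $\PVAL$, so each round must bring the claims about the two halves back to common points. Our contribution is to choose claims and permutations that are compatible, which removes this step and keeps a single explicit code throughout. The two cases in Lemma~\ref{lem:dist} follow the usual analysis of random linear combinations near a code \cite{RVW13,AHIV17,BKS18,RR20}.

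\paragraph{Checksums as commitments.} Using a checksum to single out one nearby string goes back to Reingold, Rothblum and Rothblum \cite{RRR21}. It is combined with GKR or with $\IPP$s in \cite{BGHK25,CHKX26,CKX26}. Testing a unique nearby string against samples from $\sD$ is the idea of \cite{AGRR24}, who obtain uniqueness from the output of GKR. Obtaining it \emph{before} GKR is what allows us to use a single run. Power sums are the parity checks of extended Reed--Solomon and BCH codes, and the properties of them that we use are classical \cite{MS77}.

\section{Preliminaries and definitions}

Logarithms are in base $2$, and $\tO$ hides $\polylog(n)$ factors. We write $|f|$ for the number of nonzero values of a function $f$. For a distribution $\sD$ over $[n]$, a string $x\in\{0,1\}^n$ is \emph{$\eps$-far from $L$ under $\sD$} if $\Pr_{i\sim\sD}[x_i\ne y_i]>\eps$ for every $y\in L\cap\{0,1\}^n$.

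\begin{definition}[Distribution-free $\IPP$ \cite{AGRR24}]
The verifier knows $n$ and $\eps$. It may query $x\in\{0,1\}^n$ and draw independent samples $(i,x_i)$ with $i\sim\sD$. The prover knows $n,\eps,x$ and $\sD$. The following must hold for every $\sD$.
\begin{itemize}
\item \emph{Completeness:} if $x\in L$, the honest prover is accepted with probability at least $2/3$. Completeness is \emph{perfect} if this probability is $1$.
\item \emph{Soundness:} if $x$ is $\eps$-far from $L$ under $\sD$, every prover is accepted with probability at most $1/3$.
\end{itemize}
\end{definition}

The \emph{multilinear extension} of $f:\{0,1\}^\nu\to\F$ is the unique multilinear polynomial $\hat f$ over the field $\F$ that agrees with $f$ on $\{0,1\}^\nu$. It can be evaluated with $O(\nu|f|)$ field operations from the list of nonzero values of $f$.

We use the GKR protocol in its standard form as a reduction to one claim about the input (cf.\ \cite{RVW13,RR20} and \cite[Theorem~3]{BGHK25}). It involves no notion of proximity.

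\begin{theorem}[\cite{GKR15}]\label{thm:gkr}
Let $\{C_n\}$ be a logspace-uniform family of Boolean circuits of fan-in $2$, size $S$ and depth $\Delta$, where $C_n$ has $2^\nu$ inputs. Let $\F$ be a finite field of characteristic $2$ whose size is at least a sufficiently large polynomial in $\Delta\log S$. There is a protocol in which the prover holds $u\in\{0,1\}^{2^\nu}$, and the verifier, who never accesses $u$, either rejects or outputs $(z,v)\in\F^\nu\times\F$, such that:
\begin{itemize}
\item If $C_n(u)=1$ and the prover is honest, the verifier always outputs a pair with $\hat u(z)=v$.
\item If $C_n(u)=0$, then for every prover, it outputs such a pair with probability at most $1/2$.
\end{itemize}
The verifier's time, the communication and the number of rounds are $\poly(\Delta,\log S,\log|\F|)$. The honest prover runs in time $\poly(S,\log|\F|)$.
\end{theorem}

Fix $\ell\ge8$ and $N=2^\ell$. From now on, $\F$ is the field with $N$ elements, which can be constructed in time $\poly(\ell)$ \cite{Sho90}. Fix a basis $e_1,\dots,e_\ell$ of $\F$ over $\F_2$, and let $U_s=\mathrm{span}_{\F_2}(e_1,\dots,e_s)$. Taking coordinates identifies $U_s$ with $\{0,1\}^s$. Thus a string of length $N$ is a function on $U_\ell=\F$, and a function on $U_s$ has a multilinear extension in $s$ variables. We use the convention $0^0=1$.

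\section{The Shifted Folding Protocol}

In this section we construct a proximity test for one family of linear claims. Fix $m=2^k\le N$ and a point $z\in\F^\ell$, and set
\[
W=U_k,\qquad d=\frac{m}{200\ell^2}.
\]

\subsection{The Checksum}

For $k\le s\le\ell$ and $f:U_s\to\F$, define
\[
M(f)=\Big(\sum_{\alpha\in U_s}f(\alpha)\,\alpha^i\Big)_{0\le i<m},
\qquad
R(f)=\Big(\hat f(\beta,z_{k+1},\dots,z_s)\Big)_{\beta\in W},
\]
where $\beta$ stands for its $k$ coordinates. The \emph{checksum} of $f$ is $H(f)=(M(f),R(f))\in\F^{2m}$, and it is linear in $f$. The power sums $M(f)$ provide distance, and $R(f)$ will carry the claim output by GKR. If we view $f$ as a table whose rows are the cosets of $W$, then $R(f)$ is a linear combination of the rows. We regard it as a function on $W$. For $s=k$ it is $f$ itself.

For $a\in W$, the \emph{shift} of $f$ is $f^a(\alpha)=f(\alpha+a)$. For $s>k$, the \emph{halves} of $f$ are the functions $f_0,f_1$ on $U_{s-1}$ given by $f_b(\alpha)=f(\alpha+be_s)$.

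\begin{lemma}\label{lem:checksum}
There are linear maps $T_a$, for $a\in W$, and $J_s$, for $s>k$, such that for every $f:U_s\to\F$:
\begin{enumerate}
\item \emph{Distance:} if $f\ne0$ and $M(f)=0$, then $|f|>m$.
\item \emph{Shifting:} $H(f^a)=T_aH(f)$, and $T_a^2$ is the identity on $\F^{2m}$.
\item \emph{Splitting:} if $s>k$, then $H(f)=J_s(H(f_0),H(f_1))$.
\end{enumerate}
The maps $T_a$ and $J_s$, and the map $M$ on functions $W\to\F$, are computable in time $m\cdot\poly(\ell)$.
\end{lemma}

\begin{proof}
Item 1 holds because a Vandermonde matrix on distinct points is invertible.

For $a\in\F$, define $B_a:\F^m\to\F^m$ by $(B_a\sigma)_i=\sum_{j\le i}\binom ij a^{i-j}\sigma_j$. The binomial theorem gives $(B_aM(f))_i=\sum_\alpha f(\alpha)(\alpha+a)^i$. Since the characteristic is $2$, the identities in Items 2 and 3 hold with
\[
T_a(\sigma,r)=(B_a\sigma,\ r^a),\qquad
J_s\big((\sigma,r),(\sigma',r')\big)=\big(\sigma+B_{e_s}\sigma',\ (1-z_s)r+z_sr'\big).
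\]
By Lucas's theorem, $B_a$ is the Kronecker product of the matrices $\left(\begin{smallmatrix}1&0\\a^{2^j}&1\end{smallmatrix}\right)$ for $0\le j<k$. Each of them squares to the identity, and hence so do $B_a$ and $T_a$. Applying the factors one at a time takes $O(km)$ field operations.

Finally, for $f:W\to\F$, the vector $M(f)$ lists the first $m$ coefficients of the power series $\sum_{\beta\in W}f(\beta)/(1-\beta X)$. We compute it by adding the fractions along a binary tree and dividing once, using fast polynomial arithmetic \cite[Chapters 8--10]{GG13}.
\end{proof}

For $\delta\in\F^{2m}$, let
\[
\|\delta\|_s=\min\{\,|E| \;:\; E:U_s\to\F,\ H(E)=\delta\,\},
\]
with value $\infty$ if there is no such $E$. Thus $\|h-H(f)\|_s$ is the number of entries of $f$ that must be changed to make the claim ``$H(f)=h$'' true. By linearity, any linear combination of $\delta$ and $\delta'$ has $\|\cdot\|_s$ at most $\|\delta\|_s+\|\delta'\|_s$. By Item 2, $\|T_a\delta\|_s=\|\delta\|_s$.

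\subsection{The Protocol and its Analysis}

\begin{protocol}[Shifted folding]\label{pcl:fold}
The verifier has query access to $x:\F\to\F$ and holds a claimed checksum $h\in\F^{2m}$. Initially $f=x$. The verifier never computes the whole of $f$.
\begin{enumerate}
\item For $s=\ell,\ell-1,\dots,k+1$:
\begin{enumerate}
\item The prover sends $h_0,h_1$, purported to be $H(f_0),H(f_1)$. The verifier rejects unless $J_s(h_0,h_1)=h$.
\item The verifier sends independent uniform $a\in W$ and $c\in\F$. The new function and claim are
\[
f\leftarrow f_0+c\,f_1^{\,a},\qquad h\leftarrow h_0+c\,T_ah_1 .
\]
\end{enumerate}
\item Now $f$ is a function on $W$. Write $h=(\sigma,r)$. The verifier accepts if and only if $M(r)=\sigma$ and $r(\beta)=f(\beta)$ at each of $1000\ell^2$ independent uniform points $\beta\in W$.
\end{enumerate}
\end{protocol}

\begin{theorem}\label{thm:fold}
If $H(x)=h$, then Protocol~\ref{pcl:fold} accepts the honest prover with probability $1$. If $\|h-H(x)\|_\ell\ge d$, it accepts any prover with probability at most $1/5$.

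The protocol uses at most $1000\ell^2N/m$ queries, $\ell$ rounds and $O(m\ell^2)$ bits of communication. The verifier runs in time $(m+N/m)\cdot\poly(\ell)$ and the honest prover in time $\poly(N)$.
\end{theorem}

The proof rests on the following lemma, which says that the errors in the two halves essentially add up.

\begin{lemma}[Distance preservation]\label{lem:dist}
Let $k\le s\le\ell$, write $\|\cdot\|=\|\cdot\|_s$, and fix $\delta_0,\delta_1\in\F^{2m}$. Except with probability $1/N+0.08/\ell$ over uniform $a\in W$ and $c\in\F$,
\[
\|\delta_0+c\,T_a\delta_1\|\ \ge\ \min\{d,\ \|\delta_0\|+\|\delta_1\|\}-\frac d{2\ell}.
\]
\end{lemma}

\begin{proof}
\emph{Case 1: $\|\delta_0\|\ge2d$ or $\|\delta_1\|\ge2d$.} Fix $a$, and suppose that two distinct values of $c$ give $\|\delta_0+cT_a\delta_1\|<d$. Both $\delta_0$ and $T_a\delta_1$ are linear combinations of the two resulting vectors. Hence $\|\delta_0\|<2d$ and $\|\delta_1\|=\|T_a\delta_1\|<2d$, a contradiction. So at most one value of $c$ is bad.

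\emph{Case 2: $\|\delta_0\|<2d$ and $\|\delta_1\|<2d$.} Choose $E_b$ with $H(E_b)=\delta_b$ and $|E_b|=\|\delta_b\|$. The function $E=E_0+cE_1^{\,a}$ has checksum $\delta_0+cT_a\delta_1$, and $|E|<4d$. By Item 1 of Lemma~\ref{lem:checksum}, any other function with this checksum has more than $m-4d\ge4d$ nonzero values. Therefore, if $c\neq0$,
\[
\|\delta_0+cT_a\delta_1\|=|E|\ \ge\ |E_0|+|E_1|-2Z,
\]
where $Z$ is the number of points at which both $E_0$ and $E_1^{\,a}$ are nonzero. A point in the support of $E_0$ meets a given point in the support of $E_1$ under at most one of the $m$ shifts, so $\mathbb E[Z]\le4d^2/m$. By Markov's inequality,
\[
\Pr\Big[2Z>\frac d{2\ell}\Big]\le\frac{16d\ell}{m}=\frac{0.08}{\ell}.
\]
The event $c=0$ adds $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
\textbf{Completeness.} By Lemma~\ref{lem:checksum}, the honest prover passes Step 1(a), and $h=H(f)$ holds throughout. At the end $r=R(f)=f$, so Step 2 accepts.

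\medskip\noindent\textbf{Soundness.} Let $\lambda_s=\|h-H(f)\|_s$ at the time when $f$ has domain $U_s$, so that $\lambda_\ell\ge d$. Consider an iteration $s$ in which the check in Step 1(a) passes, and let $\delta_b=h_b-H(f_b)$. Then $h-H(f)=J_s(\delta_0,\delta_1)$. If $H(E_0)=\delta_0$ and $H(E_1)=\delta_1$, the function with halves $E_0,E_1$ therefore has checksum $h-H(f)$. Hence
\[
\lambda_s\le\|\delta_0\|_{s-1}+\|\delta_1\|_{s-1}.
\]
After Step 1(b), the new value of $h-H(f)$ is $\delta_0+cT_a\delta_1$. The vectors $\delta_0,\delta_1$ are fixed before $a$ and $c$ are chosen, so Lemma~\ref{lem:dist} gives $\lambda_{s-1}\ge\min\{d,\lambda_s\}-d/(2\ell)$, except with probability $1/N+0.08/\ell$.

There are at most $\ell$ iterations. So, except with probability $\ell/N+0.08$, either the verifier has rejected or $\lambda_k\ge d/2$. In the latter case, suppose that $M(r)=\sigma$. Then $H(r)=h$, so $r$ and $f$ differ on at least $d/2=m/(400\ell^2)$ of the $m$ points of $W$. Step 2 misses all of these with probability at most $e^{-2.5}$. Since $\ell\ge8$, the total error is $\ell/N+0.08+e^{-2.5}<1/5$.

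\medskip\noindent\textbf{Complexity.} A value of the new $f$ is a linear combination of two values of the old one. A value of the final $f$ thus costs $2^{\ell-k}=N/m$ queries and $O(N/m)$ field operations. Each iteration exchanges $O(m)$ field elements, and the remaining time bounds follow from Lemma~\ref{lem:checksum}.
\end{proof}

\section{Distribution-Free $\IPP$s for $\NC$}

Theorem~\ref{thm:main} is the case $S=\poly(n)$, $\Delta=\polylog(n)$ of the following statement.

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
Let $L$ be computable by logspace-uniform circuits of size $S\ge n$ and depth $\Delta\ge\log n$. For all $1\le\tau\le n$ and $0<\eps\le1$, $L$ has a distribution-free $\IPP$ with perfect completeness, at most $\tau$ queries, $O(1/\eps)$ samples, and communication complexity
\[
\tO(n/\tau)+O(\log(n)/\eps)+\poly(\Delta,\log S).
\]
The verifier runs in time $\tO(\tau+n/\tau+1/\eps)+\poly(\Delta,\log S)$ and the honest prover in time $\poly(S)$. The number of rounds is $\poly(\Delta,\log S)$.
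\end{theorem}

\subsection{The Protocol}

Let $\ell=\lceil\log n\rceil$ and $t=\lceil3/\eps\rceil$, and pad $x$ with zeros to length $N=2^\ell$. We encode a list of $t$ labelled samples as a string $w\in\{0,1\}^N$. Each sample takes $\ell+2$ bits (a flag $1$, the position and the label), and the rest of $w$ is zero.

Let $C_n(y,w)$, for $y,w\in\{0,1\}^N$, be the circuit that accepts if and only if $y_1\cdots y_n\in L$ and $y_i=b$ for every sample $(i,b)$ listed in $w$. It looks up all the samples in parallel, so it is logspace-uniform, with size $S+\poly(n)$ and depth $\Delta+O(\log n)$. The multilinear extension of its input at $(z_0,z)\in\F\times\F^\ell$ is $(1-z_0)\hat y(z)+z_0\hat w(z)$.

For now, assume that
\begin{equation}\label{eq:range}
\tau\ge4000\ell^2,\qquad t(\ell+2)\le N,\qquad \F\text{ is large enough to apply Theorem~\ref{thm:gkr} to }C_n .
\end{equation}
The first condition implies $\ell\ge8$. Let $m=2^k$ be the least power of two with $m\ge4000\ell^2N/\tau$. Then $2\le m\le N$ and $m=\tO(n/\tau)$. As before, $d=m/(200\ell^2)$.

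\begin{protocol}[Distribution-free $\IPP$ for $L$]\label{pcl:main}\leavevmode
\begin{enumerate}
\item \textbf{Commit.} The prover sends $\sigma$, purported to be $M(x)$. The verifier rejects unless $\sigma_{2i}=\sigma_i^2$ for all $0\le i<m/2$.
\item \textbf{Sample.} The verifier draws $t$ labelled samples and sends them to the prover. They determine $w$.
\item \textbf{Reduce.} The parties run Theorem~\ref{thm:gkr} for $C_n$, with $(x,w)$ as the honest prover's input. Unless it rejects, the verifier obtains a point $(z_0,z)$ and a value $v$. The prover sends $r$, purported to be $R(x)$ for this $z$. The verifier rejects unless
\[
(1-z_0)\,\hat r(z_1,\dots,z_k)+z_0\,\hat w(z)=v .
\]
\item \textbf{Fold.} The parties run Protocol~\ref{pcl:fold} on $x$ with the claim $h=(\sigma,r)$.
\end{enumerate}
\end{protocol}

\subsection{Proof of Theorem~\ref{thm:formal}}

Given $\sigma$, call $y:\F\to\F$ a \emph{candidate} if $M(y)=\sigma$ and $|y-x|<d$.

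\begin{lemma}\label{lem:candidate}
If $\sigma$ passes Step 1, then there is at most one candidate, and it is Boolean.
\end{lemma}

\begin{proof}
Two candidates differ in fewer than $2d\le m$ positions, so they are equal by Item 1 of Lemma~\ref{lem:checksum}. For a candidate $y$, let $g(\alpha)=y(\alpha)^2-y(\alpha)$. Since $x$ is Boolean, $|g|<d\le m/2$. Squaring is additive on $\F$, so
\[
\sum_\alpha g(\alpha)\,(\alpha^2)^i=\sigma_i^2-\sigma_{2i}=0\qquad\text{for }0\le i<m/2 .
\]
The points $\alpha^2$ are distinct, so this Vandermonde system forces $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
By the definition of $R$, for every $y:\F\to\F$,
\begin{equation}\label{eq:row}
r=R(y)\quad\Longrightarrow\quad\hat r(z_1,\dots,z_k)=\hat y(z).
\end{equation}

\noindent\textbf{Completeness.} Let $x\in L$. The honest prover passes Step 1, because $x$ is Boolean and squaring is additive. We have $C_n(x,w)=1$, so it passes Step 3 by Theorem~\ref{thm:gkr} and \eqref{eq:row}. It passes Step 4 by Theorem~\ref{thm:fold}.

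\medskip\noindent\textbf{Soundness.} Let $x$ be $\eps$-far from $L$ under $\sD$, and fix a first message $\sigma$ that passes Step 1. If there is no candidate, then $\|h-H(x)\|_\ell\ge d$ whatever happens in Steps 2 and 3.

Otherwise, let $y$ be the candidate. It is Boolean, and it is determined before the samples are drawn. If $y_1\cdots y_n\notin L$, then $C_n(y,w)=0$. If $y_1\cdots y_n\in L$, then each sample contradicts $y$ with probability more than $\eps$. In both cases $C_n(y,w)=0$, except with probability $(1-\eps)^t\le e^{-3}<1/20$.

Suppose that $C_n(y,w)=0$. The GKR verifier never accesses its input, so we may apply its soundness to the input $(y,w)$. Except with probability $1/2$, it either rejects or outputs $v\ne(1-z_0)\hat y(z)+z_0\hat w(z)$. If the check on $r$ then passes, \eqref{eq:row} shows that $r\ne R(y)$. So the only candidate does not have checksum $h$, and again $\|h-H(x)\|_\ell\ge d$.

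Whenever $\|h-H(x)\|_\ell\ge d$, Step 4 accepts with probability at most $1/5$. Altogether, the verifier accepts with probability at most $1/20+1/2+1/5=3/4$. Four sequential repetitions reduce this to $(3/4)^4<1/3$.

\medskip\noindent\textbf{Complexity.} Each repetition draws $t$ samples and makes at most $1000\ell^2N/m\le\tau/4$ queries. Apart from GKR, it uses $O(\ell)$ rounds and $O(m\ell^2+t\ell)$ bits of communication. The verifier evaluates $\hat r$ in time $\tO(m)$, and $\hat w$ in time $\tO(t)$, since $|w|\le t(\ell+2)$. Adding the costs in Theorems~\ref{thm:gkr} and~\ref{thm:fold} gives the stated bounds.

\medskip\noindent\textbf{The remaining parameters.} If \eqref{eq:range} fails, then the stated communication and time bounds already allow the prover to send $n$ bits. In this case it sends a string $y$, purported to be $x$. The verifier compares $y$ with $t$ samples. It then checks that $y\in L$ by applying Theorem~\ref{thm:gkr} to $C_n(y,0^N)$, with $y$ padded and over a large enough field, and evaluates the final claim itself. This protocol makes no queries and has perfect completeness. If $x$ is $\eps$-far from $L$ under $\sD$, it accepts with probability at most $1/2$ when $y\notin L$, and at most $e^{-3}$ when $y\in L$. Two repetitions suffice.
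\end{proof}

\begin{remark}[The uniform case]\label{rem:uniform}
Let $L$ be in logspace-uniform $\NC$, let $\sD$ be uniform, and let $1/n\le\eps\le1/(200\ell^2)$. Omit Step 2, set $w=0^N$, and take $m$ to be the largest power of two with $d\le\eps n$. When $x$ is $\eps$-far from $L$, a candidate is too close to $x$ to lie in $L$, so the proof above applies. This gives $O(1/\eps)$ queries and $\tO(\eps n)$ communication, which are the parameters of \cite{RR20}. For larger $\eps$, the prover can afford to send $x$.
\end{remark}

\end{document}
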